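\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsct}[theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}

\title{Limits of dual curves via critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the limit of the dual curves, and the limit $0$-cycle of the ramification schemes of any family of linear systems, along an arbitrary one-parameter family of plane curves in characteristic zero. We assume only that the generic ramification scheme is finite. We also find exactly how many terms of the family determine the limit of the dual curves, and answer two questions of Esteves, Medeiros and Sousa.
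\end{abstract}

\maketitle

\section{Introduction}

\begin{subsct}
{\bf The problem.} Let $k$ be an algebraically closed field of characteristic zero. A power series
$$
F(t)=F_0+F_1t+F_2t^2+\cdots
$$
whose coefficients are ternary forms of degree $d$, with $F_0\neq0$, defines a family $C(t)$ of plane curves. Assume that its generic member $C^\ast$ is reduced. Let $F_0=\prod_iE_i^{e_i}$ be the factorization into irreducibles, and $C_i$ the curve $E_i=0$. If every $e_i$ is $1$, then $F_0$ determines the limit of the dual curves of the family. Otherwise the limit depends on the later terms of $F(t)$, and the problem is to read it off from them.

Maillard and Zeuthen met this problem in their work on characteristic numbers, and solved it for a few kinds of families; see van Gastel \cite{vG}. The shape of the answer is known in general. By Kleiman \cite{Kl}, the limit consists of the duals of the $C_i$ and of lines dual to points of $C(0)$. Over $\mathbb C$, Sabbah \cite{S} expressed the multiplicities through Milnor fibers; see \cite{BB} for a recent account. Formulas in terms of the $F_q$ have required restrictions. Katz computed limits of tangents and flexes for certain degenerations to a multiple curve \cite{Ka1}, and later limits of dual curves for the families he calls regular \cite{Ka2}.

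Esteves, Medeiros and Sousa \cite{EMS} considered a wider problem: to find the limit $0$-cycle $[R^0_F(V)]$ of the ramification schemes of a family $V(t)$ of linear systems of projective dimension $r$. Dual curves correspond to general pencils of lines. Using foliations, they solved it when $V(0)$ is nondegenerate on every $C_i$ and one of the following holds:
\begin{itemize}
\item no multiple factor of $F_0$ divides $F_1$ \cite[Thm.~6.1]{EMS};
\item $e_i\leq2$ for every $i$, the case of Zeuthen families, which is their main result \cite[Thm.~7.5]{EMS}.
\end{itemize}
They asked when the derivations needed by their method exist. They also asked how to treat systems that are degenerate on a component, and in particular what the limits of flexes are when $C(0)$ contains a line.

We remove all these restrictions. Our Theorem~\ref{main} says that, whenever the generic ramification scheme is finite,
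\begin{equation}\label{intro}
[R^0_F(V)]=\sum_i\sum_{j=1}^{e_i}[R_{E_i}(V_{ij})]+\binom{r+1}{2}Z,
\qquad
Z=\sum_{i<l}(e_i+e_l)[E_i\cdot E_l]+\sum_i[\Delta_i].
\end{equation}
Here $\Delta_i$ is a rational section of $\mathcal O_{C_i}((e_i-1)d)$ that does not depend on $V(t)$. Proposition~\ref{closed} gives a closed expression for it in terms of the $F_q$. The $V_{ij}$ are limit linear systems on covers of $C_i$, and they equal $V(0)$ if $V(0)$ is nondegenerate on $C_i$. In particular, the limit of the dual curves of any family is $\sum_ie_iC_i^\vee+Z^\vee$.

Zeuthen observed that for his families a few terms of $F(t)$ determine this limit. Theorem~\ref{determinacy} gives the exact number of terms for every family. We answer the second question of \cite{EMS} with \eqref{intro} and Corollary~\ref{flexes}, and the first with Theorem~\ref{adapt}. It turns out that the required derivations exist for all families with a given $F_0$ only if every $e_i$ is at most $2$.

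We do not determine which cycles $Z$ occur for a given $F_0$, and we compute no characteristic numbers.
\end{subsct}

\begin{subsct}
{\bf The method.} In affine coordinates $x,y$, solve $F=0$ for $y$ as a Puiseux series in $t$ whose coefficients are algebraic functions of $x$. There are $e_i$ solutions tending to $C_i$, which we call branches. We show that the limit of any divisor on $C^\ast$ is computed by the leading coefficients of its equation on the branches.

On a branch, the equation of the ramification scheme is the product of an ordinary Wronskian and a power of $\partial_yF$. The first factor gives the systems $V_{ij}$. The second gives $\Delta_i$, which is the product of the leading coefficients of the $e_i-1$ critical values of $F$ along $C_i$, with $F$ viewed as a function of $y$.

Several ingredients have precedents. The use of discriminants and Newton polygons for this problem is due to Katz \cite{Ka2}. Our Theorem~\ref{limit} is a version for plane curves of Esteves's formula \cite[Thm.~4.1]{E2}, without its hypothesis that the divisor can be suitably modified. The computation of limits of Wronskians from limit linear systems is due to Eisenbud and Harris \cite{EH}, and was extended by Esteves \cite{E1} and Amini \cite{A}. Those results start from a semistable model or its skeleton, whereas \eqref{intro} needs neither. Finally, the orders of our critical values correspond to the polar invariants of Teissier \cite{T} and Kuo and Lu \cite{KL} for a transversal section of the family. Section~\ref{s:terms} uses the arguments of \cite{KL} and of Krasner's lemma.
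\end{subsct}

\begin{subsct}
{\bf Outline.} In Section~\ref{s:branches} we compute limits of intersections, and in Section~\ref{s:disc} we define and compute the $\Delta_i$. In Section~\ref{s:main} we prove \eqref{intro} and recover the formulas of \cite{EMS}. In Section~\ref{s:terms} we count the terms that determine the limit of the dual curves. Section~\ref{s:nongeneral} treats flexes and Weierstrass points, and Section~\ref{s:adapt} adapted derivations.
\end{subsct}

\section{Branches and limits of intersections}\label{s:branches}

\begin{subsct}
{\bf Families and limits.} Throughout, $k$ is algebraically closed of characteristic zero, $S:=k[X_0,X_1,X_2]$, and $S_n$ is the space of forms of degree $n$. We fix $F=\sum_qF_qt^q\in S_d[[t]]$, with $d\geq1$ and $F_0=\prod_iE_i^{e_i}$ as above, and put
$$
d_i:=\deg E_i,\qquad B_i:=F_0/E_i^{e_i}.
$$
As in \cite{EMS}, an asterisk marks an object viewed over $k((t))$. The scheme cut out by coprime forms $G$ and $H$ is $(G\cdot H)$, and its cycle is $[G\cdot H]$.

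The \emph{limit} of a finite subscheme of $\PP^2_{k((t))}$ is the special fiber of its closure in $\PP^2_{k[[t]]}$. The cycle of the limit depends additively on the cycle of the subscheme \cite[\S20.3]{F}.

We choose coordinates such that $F_0(0,0,1)\neq0$. Put $x:=X_1/X_0$ and $y:=X_2/X_0$, and use the same letter for a form $G$ and for $G(1,x,y)$. Then $F$ has degree $d$ in $y$, and its leading coefficient is a unit of $k[[t]]$.
\end{subsct}

\begin{subsct}
{\bf Branches.} Let $\Omega$ be an algebraic closure of $k(x)$, and let $\KK:=\bigcup_N\Omega((t^{1/N}))$, which is algebraically closed by Puiseux's theorem. A nonzero $\phi\in\KK$ has an order $\ord\phi\in\mathbb Q$ and a leading coefficient $\lc\phi\in\Omega$. The derivation $d/dx$ extends uniquely to $\Omega$, with field of constants $k$. We extend it termwise to $\KK$ and denote it by a prime. We write $\phi\doteq\psi$ if $\phi=c\psi$ for some $c\in k-\{0\}$. For $G\in S_n[[t]]$ and $\gamma\in\KK$, let $G|_\gamma$ be the result of substituting $\gamma$ for $y$.

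For each $i$, fix a root $\eta_i\in\Omega$ of $E_i$, viewed as a polynomial in $y$. Then $K_i:=k(x,\eta_i)$ is the function field of $C_i$. When a form appears in an expression for an element of $\Omega$ attached to $C_i$, it is evaluated at $y=\eta_i$.

The roots of $F$ in $\KK$ have nonnegative order. Counted with multiplicity, exactly $e_i$ of them have constant term $\eta_i$. We denote these by $y_{i1},\dots,y_{ie_i}$ and call them the \emph{branches along} $C_i$. By Hensel's lemma,
$$
P_i:=\prod_j(y-y_{ij})\in K_i[[t]][y].
$$
Up to a unit of $k[[t]]$ we have $F=\prod_i\prod_\sigma\sigma(P_i)$, where $\sigma$ runs over the $k(x)$-embeddings of $K_i$ in $\Omega$, acting on coefficients. For $G\in S_n[[t]]$, put
$$
N_i(G):=\prod_jG|_{y_{ij}}=\Res_y(P_i,G)\in K_i[[t]].
$$
\end{subsct}

\begin{subsct}
{\bf Cycles.} For nonzero $\phi\in\Omega$ and $n\in\mathbb Z$, choose a finite extension $L\subset\Omega$ of $K_i$ containing $\phi$, and put
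$$
[\phi]_{i,n}:=\frac{1}{[L:K_i]}\dv_{C_i}\big(\Nm_{L/K_i}\phi\big)+n[X_0\cdot E_i].
$$
This $0$-cycle on $C_i$ has rational coefficients and does not depend on $L$. It is the cycle of $\phi$ viewed as a multivalued rational section of $\mathcal O_{C_i}(n)$. We have $[\phi\psi]_{i,n+n'}=[\phi]_{i,n}+[\psi]_{i,n'}$, and $[G]_{i,n}=[G\cdot E_i]$ for $G\in S_n$ prime to $E_i$.
\end{subsct}

\begin{theorem}\label{limit}
Let $G\in S_n[[t]]$. Then $G^\ast$ is prime to $F^\ast$ if and only if $G|_{y_{ij}}\neq0$ for all $i,j$. In this case
$$
[\lim_{t\to0}(G^\ast\cdot F^\ast)]=\sum_i[\lc N_i(G)]_{i,ne_i}=\sum_{i,j}[\lc G|_{y_{ij}}]_{i,n}.
$$
\end{theorem}

\begin{proof}
Every nonconstant factor of $F^\ast$ involves $y$, and $\Res_y(F,G)$ equals $\prod_i\prod_\sigma\sigma(N_i(G))$ up to a unit. This proves the first statement. The second equality holds by additivity.

For the first equality, note that exchanging $X_0$ and $X_1$ divides each $G|_{y_{ij}}$ by $x^n$. As $\dv_{C_i}(x)=[X_1\cdot E_i]-[X_0\cdot E_i]$, the right-hand side is unchanged. So it suffices to compare multiplicities at a point $Q=(1:a:b)$ of $C(0)$.

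Put $u:=x-a$ and $A:=k[[u,t]]$. By Hensel's lemma, $F$ has a monic factor $F_Q\in A[y]$ that is a power of $y-b$ modulo $(u,t)$, and whose cofactor does not vanish at $Q$. The completed local ring at $Q$ of the total space of the family is $A[y]/(F_Q)$, a free $A$-module of finite rank. Let $M$ be the cokernel of multiplication by $G$ on this module. The determinant of this multiplication is $D:=\Res_y(F_Q,G)$, which is nonzero.

The closure of $(G^\ast\cdot F^\ast)$ is finite and flat over $k[[t]]$, and its local ring at $Q$ is $M$ modulo $t$-torsion. Hence the multiplicity of $Q$ in the limit is $\dim_{k((t))}M[1/t]$. Now $A[1/t]$ is a principal ideal domain. By elementary divisors and Weierstrass preparation,
$$
\dim_{k((t))}M[1/t]=\dim_{k((t))}A[1/t]/(D)=\ord_u(\lc D),
$$
where $\lc D\in k[[u]]$ is the leading coefficient with respect to $t$.

Embed $\Omega$ in an algebraic closure of $k((u))$. By the uniqueness in Hensel's lemma, $F_Q$ is the product of the $\sigma(P_i)$ over those pairs $(i,\sigma)$ for which $\sigma(\eta_i)$ takes the value $b$ at $u=0$. Summing over the same pairs, we get
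$$
\ord_u(\lc D)=\sum_{(i,\sigma)}\ord_u\sigma(\lc N_i(G)).
$$
A place $v$ of $C_i$ centered at $Q$, with ramification index $\epsilon$ over the $x$-line, accounts for $\epsilon$ of these embeddings. For each of them, $\ord_u\sigma(\phi)=v(\phi)/\epsilon$ for all nonzero $\phi\in K_i$. So the sum is the multiplicity of $Q$ in $\sum_i\dv_{C_i}(\lc N_i(G))$.
\end{proof}

\section{Discriminants}\label{s:disc}

\begin{subsct}
{\bf Critical values.} The leading coefficient of $\partial_yF$ is also a unit, and $\eta_i$ is a root of $\partial_yF_0$ of multiplicity $e_i-1$. Thus exactly $e_i-1$ roots $\gamma_{il}\in\KK$ of $\partial_yF$, counted with multiplicity, have constant term $\eta_i$. We call the series $F|_{\gamma_{il}}$ the \emph{critical values of $F$ along} $C_i$. One of them vanishes if and only if two branches along $C_i$ coincide. By Theorem~\ref{limit} for $G=\partial_{X_2}F$, the curve $C^\ast$ is reduced if and only if no critical value vanishes.
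\end{subsct}

\begin{definition}\label{disc}
Assume $C^\ast$ is reduced. The \emph{discriminant} and the \emph{type} of $F$ along $C_i$ are
$$
\Delta_i:=\prod_{l=1}^{e_i-1}\lc F|_{\gamma_{il}}\qquad\text{and}\qquad\tau_i:=\sum_{l=1}^{e_i-1}\ord F|_{\gamma_{il}}.
$$
We put $[\Delta_i]:=[\Delta_i]_{i,(e_i-1)d}$ and
$$
Z:=\sum_i\big([B_i\cdot E_i]+[\Delta_i]\big)=\sum_{i<l}(e_i+e_l)[E_i\cdot E_l]+\sum_i[\Delta_i].
$$
\end{definition}

By Hensel's lemma $\prod_l(y-\gamma_{il})$ lies in $K_i[[t]][y]$. So $\Delta_i\in K_i$, and $Z$ has integer coefficients. If $e_i=1$, then $\Delta_i=1$. Put
$$
\beta_i:=B_i\,(\partial_yE_i)^{e_i}\in K_i\qquad\text{and}\qquad D_i:=\prod_{j<l}(y_{ij}-y_{il})^2\in K_i[[t]].
$$

\begin{lemma}\label{three}
Assume $C^\ast$ is reduced. Then $N_i(\partial_yF)$ and $D_i$ have order $\tau_i$, and
$$
\lc N_i(\partial_yF)\doteq\beta_i\Delta_i,\qquad \Delta_i\doteq\beta_i^{e_i-1}\lc D_i.
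$$
\end{lemma}

\begin{proof}
Drop the index $i$. Write $F=T\prod_j(y-y_j)$ and $\partial_yF=\tilde T\prod_l(y-\gamma_l)$. At any series with constant term $\eta$, the values of $T$ and $\tilde T$ have constant terms $\beta$ and $e\beta$, respectively. Put $\Pi:=\prod_{j,l}(y_j-\gamma_l)$. Up to constant factors, $N(\partial_yF)$ has the leading term of $\beta^e\Pi$, and $\prod_lF|_{\gamma_l}$ has that of $\beta^{e-1}\Pi$. Furthermore,
$$
\partial_yF|_{y_j}=T|_{y_j}\prod_{l\neq j}(y_j-y_l),
$$
so $N(\partial_yF)$ has, up to sign, the leading term of $\beta^eD$. Comparing these three statements proves the lemma.
\end{proof}

No Puiseux expansion is needed to compute $\Delta_i$, as the next result shows.

\begin{proposition}\label{closed}
Fix $i$, put $u:=y-\eta_i$, and expand $(F-F_0)/F_0$ in $tK_i((u))[[t]]$. Let $p_0:=e_i$ and, for $s\geq1$,
$$
p_s:=s\sum_{q\geq1}\frac{(-1)^q}{q}\res_{u=0}\Big(\frac{F_1t+F_2t^2+\cdots}{F_0}\Big)^qu^{s-1}\,du\ \in K_i[[t]].
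$$
Then $D_i=\det(p_{a+b})_{0\leq a,b<e_i}$. So, if $C^\ast$ is reduced,
$$
\Delta_i\doteq\beta_i^{e_i-1}\lc\det(p_{a+b})_{0\leq a,b<e_i}.
$$
\end{proposition}

\begin{proof}
Write $F=TP_i$. Since $T_0:=T|_{t=0}$ is a unit of $K_i[[u]]$, the series $\log(T/T_0)$ involves no negative power of $u$. Now
$$
\log\frac{F}{F_0}=\log\frac{T}{T_0}+\log\frac{P_i}{u^{e_i}}=\log\frac{T}{T_0}-\sum_{s\geq1}\frac{u^{-s}}{s}\sum_j(y_{ij}-\eta_i)^s.
$$
Comparing coefficients of $u^{-s}$ gives $p_s=\sum_j(y_{ij}-\eta_i)^s$. Thus $\det(p_{a+b})$ is the square of the Vandermonde determinant of the $y_{ij}-\eta_i$, which is $D_i$. Now apply Lemma~\ref{three}.
\end{proof}

\section{Limits of ramification schemes}\label{s:main}

\begin{subsct}
{\bf Ramification schemes.} Fix $n,r\geq1$ and put $\rho:=\binom{r+1}{2}$. Let $V$ be a space of forms of degree $n$ over a field of characteristic zero, with basis $G_0,\dots,G_r$. For a derivation $\partial$, put $W_\partial(V):=\det(\partial^aG_b)_{0\leq a,b\leq r}$. Then $W_{c\partial}=c^\rho W_\partial$ for every function $c$. For a nonconstant form $P$ prime to $X_0$, let
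$$
\partial_P:=\partial_{X_2}(P)\,\partial_{X_1}-\partial_{X_1}(P)\,\partial_{X_2}.
$$
The form $W_{\partial_P}(V)$ has degree $(r+1)n+\rho(\deg P-2)$.

We use the following facts \cite[Prop.~2.5 and Lemma~2.6]{EMS} about the ramification scheme $R_P(V)$ of $V$ on the curve $P=0$. It is finite if and only if $P$ is square-free and $V$ is nondegenerate on each geometric component of the curve. This happens if and only if $W_{\partial_P}(V)$ is prime to $P$, and then, as Cartier divisors,
\begin{equation}\label{ram}
(W_{\partial_P}(V)\cdot P)=R_P(V)+\rho\,(X_0\cdot P).
\end{equation}

Let $U\subset\Omega$ be a $k$-subspace of dimension $r+1$. The Wronskian $W(U)$ of a basis with respect to $d/dx$ is nonzero, because the field of constants is $k$. Define
\begin{equation}\label{RU}
[R_{E_i}(U)]:=\big[(\partial_yE_i)^\rho\,W(U)\big]_{i,\,(r+1)n+\rho(d_i-3)}.
\end{equation}
The derivation $\partial_{E_i}$ induces $(\partial_yE_i)\,d/dx$ on $K_i$. So, if $U$ is the restriction to $C_i$ of a system $V\subseteq S_n$ that is nondegenerate on $C_i$, then \eqref{ram} shows that \eqref{RU} is the cycle of $R_{E_i}(V)$.
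\end{subsct}

\begin{subsct}
{\bf Limit systems.} Let $V(t)\subseteq S_n[[t]]$ be a saturated $k[[t]]$-submodule, with basis $G_0,\dots,G_r$. Let $k':=\bigcup_Nk((t^{1/N}))$. The \emph{limit system on the branch} $y_{ij}$ is the $k$-subspace $V_{ij}\subset\Omega$ consisting of $0$ and the leading coefficients of the nonzero $k'$-linear combinations of $G_0|_{y_{ij}},\dots,G_r|_{y_{ij}}$. Let $W_{ij}\in\KK$ be the Wronskian of these $r+1$ series with respect to $d/dx$.

Differentiating $F|_{y_{ij}}=0$ gives
\begin{equation}\label{implicit}
\partial_xF|_{y_{ij}}+y_{ij}'\,\partial_yF|_{y_{ij}}=0.
\end{equation}
Hence $(\partial_FG)|_{y_{ij}}=\partial_yF|_{y_{ij}}\cdot(G|_{y_{ij}})'$ for every $G$, and therefore
\begin{equation}\label{factor}
W_{\partial_F}(V(t))|_{y_{ij}}=\big(\partial_yF|_{y_{ij}}\big)^\rho\,W_{ij}.
\end{equation}
By Theorem~\ref{limit}, the scheme $R_{F^\ast}(V^\ast)$ is thus finite if and only if $C^\ast$ is reduced and no $W_{ij}$ vanishes. We then denote its limit by $R^0_F(V)$.
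\end{subsct}

\begin{lemma}\label{wronskian}
\begin{enumerate}
\item If the series $G_a|_{y_{ij}}$ are nonzero and their leading coefficients are linearly independent over $k$, then these coefficients span $V_{ij}$, and $W_{ij}\neq0$.
\item If $W_{ij}\neq0$, then $\dim V_{ij}=r+1$ and $\lc W_{ij}\doteq W(V_{ij})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_a:=G_a|_{y_{ij}}$. An invertible $k'$-linear change of the $v_a$ preserves $V_{ij}$ and multiplies $\lc W_{ij}$ by a nonzero constant. In both statements the $v_a$ are nonzero, so we may rescale them to have order $0$. Suppose their constant terms are linearly independent. Then the leading coefficient of any nonzero combination of the $v_a$ is a combination of the constant terms, so these span $V_{ij}$. Their Wronskian is nonzero and is the constant term of $W_{ij}$. This proves (1), and also (2) in this case.

In general, assume $W_{ij}\neq0$ and choose $N$ such that all the $v_a$ lie in $\Omega[[t^{1/N}]]$. If the constant terms satisfy a linear relation, the corresponding combination of the $v_a$ is nonzero and has order at least $1/N$. Rescale it to order $0$, and use it to replace one of the $v_a$ that occur in it. This lowers the order of the Wronskian by at least $1/N$. That order is never negative, so after finitely many steps the constant terms are independent.
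\end{proof}

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic zero. Let $F(t)\in S_d[[t]]$, with $F_0=\prod_iE_i^{e_i}\neq0$, and let $V(t)\subseteq S_n[[t]]$ be a saturated submodule of rank $r+1\geq2$. If $R_{F^\ast}(V^\ast)$ is finite, then
$$
[R^0_F(V)]=\sum_i\sum_{j=1}^{e_i}[R_{E_i}(V_{ij})]+\binom{r+1}{2}\sum_{i<l}(e_i+e_l)[E_i\cdot E_l]+\binom{r+1}{2}\sum_i[\Delta_i].
$$
\end{theorem}

\begin{proof}
Apply \eqref{ram} to $F^\ast$ and $V^\ast$, and take limits. Theorem~\ref{limit}, applied to $W_{\partial_F}(V(t))$ and to $X_0$, gives
$$
[R^0_F(V)]=\sum_i\big[\lc N_i(W_{\partial_F}(V(t)))\big]_{i,w_i},\qquad w_i:=e_i\big((r+1)n+\rho(d-3)\big).
$$
By \eqref{factor} and Lemmas~\ref{three} and~\ref{wronskian},
$$
\lc N_i(W_{\partial_F}(V(t)))\doteq(\beta_i\Delta_i)^\rho\prod_jW(V_{ij})=(B_i\Delta_i)^\rho\prod_{j=1}^{e_i}(\partial_yE_i)^\rho\,W(V_{ij}).
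$$
The degrees decompose in the same way:
$$
w_i=\rho\big((d-e_id_i)+(e_i-1)d\big)+e_i\big((r+1)n+\rho(d_i-3)\big).
$$
So the $i$-th summand is $\rho([B_i\cdot E_i]+[\Delta_i])+\sum_j[R_{E_i}(V_{ij})]$. Sum over $i$.
\end{proof}

\begin{corollary}\label{general}
Assume $C^\ast$ is reduced and $V(0)$ is nondegenerate on every $C_i$. Then $R_{F^\ast}(V^\ast)$ is finite, and
$$
[R^0_F(V)]=\sum_ie_i[R_{E_i}(V(0))]+\binom{r+1}{2}Z.
$$
\end{corollary}

\begin{proof}
By Lemma~\ref{wronskian}(1), each $W_{ij}$ is nonzero and $V_{ij}$ is the restriction of $V(0)$ to $C_i$.
\end{proof}

We follow the convention of \cite{EMS} for dual curves. Thus the dual of a reduced curve $C$ of degree $d$ is the curve $C^\vee$ of degree $d(d-1)$ defined by the discriminant of the restriction of its equation to a variable line. It contains the lines dual to the singular points of $C$. If $Q\notin C$ and $V_Q$ is the pencil of lines through $Q$, then $C^\vee\cdot Q^\vee$ is the image of the ramification cycle of $V_Q$ under the projection from $Q$. For a $0$-cycle $\sum n_QQ$, put $(\sum n_QQ)^\vee:=\sum n_QQ^\vee$.

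\begin{corollary}\label{dual}
For every family whose generic curve is reduced,
$$
\lim_{t\to0}(C^\ast)^\vee=\sum_ie_iC_i^\vee+\sum_{i<l}(e_i+e_l)[E_i\cdot E_l]^\vee+\sum_i[\Delta_i]^\vee.
$$
In particular, $Z$ does not depend on the coordinates.
\end{corollary}

\begin{proof}
For $Q\notin C(0)$, the projection from $Q$ is defined on the whole family, so it commutes with limits. By Corollary~\ref{general} for $V_Q[[t]]$, the two sides have the same intersection with a general line $Q^\vee$. Hence they are equal.
\end{proof}

\begin{remark}\label{recover}
We recover the formulas of \cite{EMS} as follows.

Suppose $E_i$ does not divide $F_1$. At $\gamma=\gamma_{il}$ we have $\ord\partial_yF_0|_\gamma\geq1$, and hence $\ord F_0|_\gamma>1$. So each critical value has leading term $F_1t$, and $\Delta_i=F_1^{e_i-1}$. This gives \cite[Thm.~6.1]{EMS}.

Suppose $F$ is a Zeuthen family, of type $\nu\geq2$ for $E=E_i$ in the sense of \cite[Def.~7.2]{EMS}. Put $B:=B_i$, and let $\Theta$ be the $\nu$-th discriminant defined there. By \cite[Lemma~7.1]{EMS},
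$$
B^{2\nu-3}F=G^2+t^\nu H,\qquad G(0)=EB^{\nu-1},\qquad H(0)=B^{\nu-2}\Theta.
$$
On each of the two branches we have $G^2=-t^\nu H$ and $B^{2\nu-3}\partial_yF=2G\,\partial_yG+t^\nu\partial_yH$. So $\partial_yF$ has order $\nu/2$ there, and $(\lc\partial_yF)^2\doteq B^{2-\nu}\Theta\,(\partial_yE)^2$. Lemma~\ref{three} gives $\tau_i=\nu$ and $\Delta_i\doteq\Theta/B^{\nu-1}$. Hence
$$
[B\cdot E]+[\Delta_i]=[\Theta\cdot E]-(\nu-2)[B\cdot E],
$$
which is the term appearing in \cite[Thm.~7.5]{EMS}.
\end{remark}

\begin{example}
Let $F=(E^2+tG)^2+t^sH$, where $s\geq3$, the form $E$ is irreducible, and the forms $G$ and $H$ are prime to $E$. Neither case of Remark~\ref{recover} applies. On each of the four branches, $(E^2+tG)^2=-t^sH$, and so $E^2$ has leading term $-Gt$. Thus $(\lc\partial_yF)^2\doteq GH(\partial_yE)^2$, and $\Delta_1\doteq G^2H^2$ by Lemma~\ref{three}. The limit of the dual curves is $4C_1^\vee+2[G\cdot E]^\vee+2[H\cdot E]^\vee$.
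\end{example}

\begin{remark}
Corollary~\ref{dual} fails in characteristic $p>0$. All the tangent lines to the curves $X_2^p+tX_0^{p-1}X_1=0$ pass through $(0:0:1)$, which does not lie on $C(0)$.
\end{remark}

\section{The terms that determine the limit}\label{s:terms}

\begin{theorem}\label{determinacy}
Assume $C^\ast$ is reduced. Let $\kappa$ be the largest order of a critical value of $F$, with $\kappa:=0$ if $F_0$ is square-free. Let $s\geq1$ be an integer.
\begin{enumerate}
\item If $s>\kappa$, then every $\tilde F\in S_d[[t]]$ with $\tilde F\equiv F\bmod t^s$ has reduced generic curve and the same limit of dual curves as $F$.
\item If $s\leq\kappa$, then the families $F+t^sG$ with $G\in S_d$ and reduced generic curve have infinitely many different limits of dual curves.
\end{enumerate}
Thus $F_0,\dots,F_q$ determine the limit if and only if $q\geq\lfloor\kappa\rfloor$.
\end{theorem}

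\begin{proof}
(1) Fix $i$ with $e_i\geq2$ and drop it from the notation. For a branch $y_j$, put $\mu_j:=\max_{l\neq j}\ord(y_j-y_l)>0$. Substitute $y=y_j+t^{\mu_j}u$ in $F$, and let $t^\nu\phi(u)$, with $\phi\in\Omega[u]$, be the leading term of the result. The factorization $F=T\prod_l(y-y_l)$ shows that $0$ is a simple root of $\phi$, and that $\phi$ has another root.

Since $\phi$ has at least two distinct roots, they account for at most $\deg\phi-2$ roots of $\partial_u\phi$, counted with multiplicity. So $\partial_u\phi$ has a root $u_0$ with $\phi(u_0)\neq0$. It lifts to a root $y_j+t^{\mu_j}(u_0+\cdots)$ of $\partial_yF$, whose critical value has order $\nu$. Therefore $\nu\leq\kappa<s$.

It follows that the same substitution in $\tilde F$ also has leading term $t^\nu\phi(u)$. The root $0$ of $\phi$ lifts to a root $\tilde y_j$ of $\tilde F$ with $\ord(\tilde y_j-y_j)>\mu_j$. For $j\neq l$, the series $\tilde y_j-\tilde y_l$ and $y_j-y_l$ then have the same leading term. So the $\tilde y_j$ are distinct, and they are all the branches of $\tilde F$ along $C_i$. Hence $\tilde F$ has reduced generic curve. By Lemma~\ref{three} it has the same discriminants as $F$ up to constants, and Corollary~\ref{dual} applies.

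(2) For each critical value $F|_{\gamma_{il}}$ of order at least $s$, let $c_{il}$ be its coefficient of $t^s$. There is at least one such value. Choose $g\in\{0,x\}$ such that some $c_{il}+g$ is not constant. For $\lambda\in k$, put $\tilde F:=F+t^s(g+\lambda)$, where $g+\lambda$ is homogenized to degree $d$.

Since $\partial_y\tilde F=\partial_yF$, the critical values of $\tilde F$ are the $F|_{\gamma_{il}}+t^s(g+\lambda)$. Those of order less than $s$ keep their leading coefficients. For all but finitely many $\lambda$, the others have leading coefficients $c_{il}+g+\lambda\neq0$, and then the generic curve is reduced. The poles of these functions do not depend on $\lambda$. So the cycle $Z$ of $\tilde F$ is the sum of a fixed cycle and an effective one, coming from their zeros. The zeros of a nonconstant $c_{il}+g+\lambda$ move with $\lambda$, so infinitely many cycles occur.
\end{proof}

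\section{Nongeneral linear systems}\label{s:nongeneral}

The ramification scheme of the system $S_1$ of all lines is the scheme of flexes. This system is degenerate on $C_i$ exactly when $C_i$ is a line.

\begin{corollary}\label{flexes}
Assume $C^\ast$ is reduced and none of its geometric components is a line. If $d_i=1$, then each branch $y_{ij}$ has a coefficient outside $k+kx$; let $c_{ij}$ be the first one. The limit $0$-cycle of the flexes of $C^\ast$ is
$$
\sum_{d_i>1}e_i[R_{E_i}(S_1)]+\sum_{d_i=1}\sum_{j=1}^{e_i}[c_{ij}'']_{i,-3}+3Z.
$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $V(t)=S_1[[t]]$. If $d_i>1$, then $V_{ij}$ is the restriction of $S_1$ to $C_i$. For the basis $1,x,y$ we have $W_{ij}=y_{ij}''$, which is nonzero. So $c_{ij}$ exists, and $W(V_{ij})\doteq c_{ij}''$ by Lemma~\ref{wronskian}. If $d_i=1$, then $\partial_yE_i$ is constant and the degree in \eqref{RU} is $-3$.
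\end{proof}

For degenerations in a general direction, we can write down the limit systems of every linear system of degree less than $d$. For any $F_0$, the hypotheses below hold when $F_1$ is general.

\begin{proposition}\label{cyclic}
Assume that $F_1$ is prime to $F_0$, vanishes at no point common to two of the $C_i$, and meets each $C_i$ with $e_i>1$ transversally in at least one point. Let $V\subseteq S_n$ have dimension $r+1\geq2$, where $n<d$, and put $V(t):=V[[t]]$. Choose $\omega_i\in\Omega$ with $\omega_i^{e_i}=-F_1/B_i$. For $a\geq0$, let $V_i^a\subset K_i$ be the restriction to $C_i$ of $\{G\in S_{n-ad_i}: E_i^aG\in V\}$. Then the sum
$$
U_i:=\sum_{a\geq0}\omega_i^aV_i^a\subset\Omega
$$
is direct, $R_{F^\ast}(V^\ast)$ is finite, and
$$
[R^0_F(V)]=\sum_ie_i[R_{E_i}(U_i)]+\rho\sum_{i<l}(e_i+e_l)[E_i\cdot E_l]+\rho\sum_i(e_i-1)[E_i\cdot F_1].
$$
\end{proposition}

\begin{proof}
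Fix $i$ and drop it from the notation, except in $d_i$. If $e>1$, the order of $F_1/B$ at a point of transversal intersection is congruent to $1$ modulo $e$. So $1,\omega,\dots,\omega^{e-1}$ are linearly independent over $K$.

Suppose $\sum_a\omega^aG_a=0$, where the forms $G_a\in S_{n-ad_i}$ are not all divisible by $E$. Group the terms by the class of $a$ modulo $e$. For some $a$ and $\ell$ we obtain
$$
\sum_{q=0}^{\ell}G_{a+qe}\,(-F_1)^qB^{\ell-q}\equiv0\bmod E,\qquad E\nmid G_{a+\ell e}.
$$
Then $\ell\geq1$ and $G_{a+\ell e}F_1^\ell\in(B,E)$. Since $F_1$ has no zero on the scheme $(B\cdot E)$, the form $G_{a+\ell e}$ vanishes on that scheme. By B\'ezout's theorem, $\deg G_{a+\ell e}\geq\deg B$, that is, $n-(a+\ell e)d_i\geq d-ed_i$. This contradicts $n<d$. So the sum is direct.

Choose a basis of $V$ compatible with the filtration by powers of $E$. Its members have the form $E^aG$, and for each $a$ the corresponding $G$ restrict to a basis of $V^a$. On a branch, $BE^e$ has leading term $-F_1t$. So $E$ has leading coefficient $\zeta\omega$ for some $\zeta\in k$ with $\zeta^e=1$, and $E^aG$ has leading coefficient $\zeta^a\omega^aG$. These coefficients form a basis of $U$. By Lemma~\ref{wronskian}(1), we have $W_{ij}\neq0$ and $V_{ij}=U_i$ for every $j$.

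By Remark~\ref{recover}, no critical value vanishes and $\Delta_i=F_1^{e_i-1}$. So $R_{F^\ast}(V^\ast)$ is finite, and Theorem~\ref{main} gives the formula.
\end{proof}

If $V=S_n$, then $V_i^a$ is the restriction of $S_{n-ad_i}$ to $C_i$. Taking $n=d-3$, with $d\geq4$ and $C^\ast$ smooth, we obtain the limit of the Weierstrass points of plane curves degenerating in a general direction to an arbitrary plane curve.

\section{Adaptations}\label{s:adapt}

\begin{subsct}
{\bf Adapted derivations.} We recall the notions of \cite[\S5]{EMS}. An \emph{$F$-derivation} is a derivation $\partial=\sum_aG_a\partial_{X_a}$, with the $G_a$ homogeneous power series of one degree, such that $F$ divides $\partial F$. It induces the vector field
$$
\theta=a\,\partial_x+b\,\partial_y,\qquad a:=G_1-xG_0,\quad b:=G_2-yG_0,
$$
which preserves the ideal $(F)$ of $k[[t]][x,y]$. Homogenizing shows that every polynomial vector field preserving $(F)$ arises in this way. The derivation is \emph{adapted} to $E_i$ if $E_i$ does not divide both $a(0)$ and $b(0)$.

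Call an $F$-derivation $\partial$ \emph{admissible} if it satisfies the hypotheses placed on it in \cite[Thm.~5.3]{EMS}, the theorem on which the method of that paper rests. This means that there is an integer $p\geq1$ and, for each $i$, an $F$-derivation $\partial_i$ adapted to $E_i$ and homogeneous power series $H_i$ and $M_i$, such that
\begin{equation}\label{admissible}
\partial_i\equiv H_i\partial,\qquad H_i^p\equiv M_i,\qquad E_i\nmid M_i(0).
\end{equation}
The congruences are modulo $F^\ast$ and up to nonzero factors in $k((t))$, and the first is also modulo the Euler derivation.

Assume $C^\ast$ is reduced, and put $\mathcal A_i:=K_i[[t]][y]/(P_i)$. Let $\Lambda_i$ be the polynomial in $y$ of degree less than $e_i$ such that
$$
\Lambda_i|_{y_{ij}}=y_{ij}'\qquad\text{for }j=1,\dots,e_i.
$$
By \eqref{implicit}, it represents $-\partial_xF/\partial_yF$ in $\mathcal A_i[1/t]$. So its coefficients lie in $K_i((t))$.
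\end{subsct}

\begin{theorem}\label{adapt}
Assume $C^\ast$ is reduced.
\begin{enumerate}
\item There is an $F$-derivation adapted to $E_i$ if and only if $\Lambda_i\in K_i[[t]][y]$.
\item There is an admissible $F$-derivation if and only if $\Lambda_i\in K_i[[t]][y]$ for every $i$.
\item The derivation $\partial_F$ is admissible if and only if, in addition, for every $i$ some positive power of $\partial_yF$ is a power of $t$ times a unit of $\mathcal A_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal O_i$ be the localization of $k[[t]][x,y]/(F)$ at $(t,E_i)$. The natural local homomorphism $\mathcal O_i\to\mathcal A_i$ reduces modulo $t$ to
$$
k(x)[y]/(E_i^{e_i})\longrightarrow K_i[y]/(y-\eta_i)^{e_i}.
$$
This map is injective, and both sides have dimension $e_id_i$ over $k(x)$, so it is bijective. Neither $\mathcal O_i$ nor $\mathcal A_i$ has $t$-torsion. Hence $\mathcal A_i$ is the $t$-adic completion of $\mathcal O_i$, and is faithfully flat over it.

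(1) Let $a\partial_x+b\partial_y$ preserve $(F)$. By \eqref{implicit}, we have $b=ay_{ij}'$ on each branch, and so $b(0)=a(0)\eta_i'$ on $C_i$. Thus the field is adapted to $E_i$ if and only if $a$ is a unit of $\mathcal O_i$. In that case $\Lambda_i$ represents $b/a\in\mathcal A_i$, so its coefficients lie in $K_i[[t]]$.

Conversely, if $\Lambda_i\in K_i[[t]][y]$, then $\partial_xF\in(\partial_yF)\mathcal A_i$. By faithful flatness, $\partial_xF\in(\partial_yF)\mathcal O_i$. Clearing denominators gives $a\,\partial_xF+b\,\partial_yF\in(F)$ with $a\notin(t,E_i)$, as required.

(2) The condition is necessary by (1). Conversely, let $\theta_i$ be adapted to $E_i$ for each $i$. Then $\sum_iB_i\theta_i$ is adapted to every $E_i$. It is therefore admissible, with $H_i=M_i=1$.

(3) The derivation $\partial_F$ induces $\theta:=\partial_yF\,\partial_x-\partial_xF\,\partial_y$. Suppose \eqref{admissible} holds for it, and let $\partial_i$ induce $a\partial_x+b\partial_y$. Comparing coefficients of $\partial_x$ gives $a\equiv H_i\,\partial_yF$, and so $a^p\equiv M_i(\partial_yF)^p$. Both $a$ and $M_i$ are units of $\mathcal A_i$. Hence $(\partial_yF)^p$ is a power of $t$ times a unit.

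Conversely, choose one exponent $p$ that serves for all $i$. By faithful flatness, $u_2(\partial_yF)^p\equiv t^su_1\bmod F$ for some polynomials $u_1,u_2\notin(t,E_i)$. Let $\theta_i=a\partial_x+b\partial_y$ be adapted to $E_i$. Then $\partial_yF\cdot\theta_i\equiv a\theta\bmod F$. Putting $H_i:=au_2(\partial_yF)^{p-1}$, we get
$$
t^su_1\theta_i\equiv H_i\theta\qquad\text{and}\qquad H_i^p\equiv t^{s(p-1)}a^pu_1^{p-1}u_2\qquad\bmod F.
$$
The field $u_1\theta_i$ is adapted to $E_i$, and $a^pu_1^{p-1}u_2\notin(t,E_i)$. Homogenizing, with powers of $X_0$ to balance the degrees, gives \eqref{admissible}.
\end{proof}

\begin{corollary}
Fix $F_0=\prod_iE_i^{e_i}$. Every family with constant term $F_0$ and reduced generic curve has an admissible derivation if and only if $e_i\leq2$ for every $i$.
\end{corollary}

\begin{proof}
For a nonzero $\phi\in\KK$, the series $\phi'/\phi$ has nonnegative order and constant term $(\lc\phi)'/\lc\phi$. If $e_i=1$, then $\Lambda_i=y_{i1}'$. If $e_i=2$, then
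$$
\Lambda_i=y_{i1}'+\frac{(y_{i1}-y_{i2})'}{y_{i1}-y_{i2}}\,(y-y_{i1}).
$$
In both cases the coefficients have nonnegative order, and Theorem~\ref{adapt} applies.

Now suppose $\Lambda_i\in K_i[[t]][y]$. For $j\neq l$, the quotient $(y_{ij}-y_{il})'/(y_{ij}-y_{il})$ is a divided difference of $\Lambda_i$. So its constant term is that of $\partial_y\Lambda_i|_{\eta_i}$, which does not depend on $j$ and $l$. Hence the leading coefficients of all the differences $y_{ij}-y_{il}$ are proportional over $k$.

Consider $F:=\prod_i\prod_{j=1}^{e_i}(E_i-tG_{ij})$, where the $G_{ij}\in S_{d_i}$ are general. Its branches are
$$
y_{ij}=\eta_i+\frac{G_{ij}}{\partial_yE_i}\,t+\cdots.
$$
They are distinct, so $C^\ast$ is reduced. If $e_i\geq3$, then $(G_{i1}-G_{i2})/(G_{i1}-G_{i3})$ is not constant on $C_i$. So no $F$-derivation is adapted to $E_i$.
\end{proof}

\end{document}
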